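\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\K}{\mathbb K}
\newcommand{\der}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}
\title[Right-symmetric structures on simple Lie algebras]
{Right-symmetric structures on restricted simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a restricted simple Lie algebra over an algebraically closed field
of characteristic $p>5$. We prove that $L$ is the commutator algebra of a
right-symmetric algebra if and only if it is a Witt algebra $W_m$, a special
algebra $S_m$, or the contact algebra $K_3$. In particular, a classical simple
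Lie algebra has no right-symmetric structure, even when $p$ divides its dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

An algebra is right-symmetric, or pre-Lie, if its associator
$a\circ(b\circ c)-(a\circ b)\circ c$ is symmetric in $b$ and $c$. A
{\it right-symmetric structure} on a Lie algebra $L$ is such a multiplication with
$$a\circ b-b\circ a=[a,b].$$
For the Lie algebra of a Lie group, these structures correspond to the
left-invariant flat torsion-free connections.

In characteristic $0$, a finite-dimensional simple Lie algebra has no
right-symmetric structure \cite{He}. In characteristic $p$ it may have one. The
basic example is the Witt algebra $W_m$ with the multiplication
$$u\der_i\circ v\der_j=-v\der_j(u)\der_i.$$
Up to sign, this is the half-Witt algebra of Dzhumadil'daev \cite{Dz}.

The problem of deciding which simple modular Lie algebras have such structures
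goes back to Burde \cite{B1}; see also \cite{B2}. He proved, under mild
restrictions, that a classical algebra can have one only if $p$ divides its
dimension, and that $sl_2$ has one exactly for $p=3$. Further examples come from
the non-restricted algebras with a nonsingular derivation \cite{BKK}. To our
knowledge, the classical algebras of dimension divisible by $p$ and the
restricted series $S,H,K$ have remained undecided.

We solve the problem for all restricted simple Lie algebras with $p>5$
(theorem~\ref{main}). {\it The algebras
$$W_m\;(m\ge 1),\qquad S_m\;(m\ge 3),\qquad K_3$$
have right-symmetric structures. The classical algebras and the algebras
$$H_{2r}\;(r\ge1),\qquad K_{2r+1}\;(r\ge 2)$$
have none.} We do not treat $p\le5$, and we do not classify the non-restricted
algebras.

In \cite{Dz}, right-symmetric cohomology is reduced to
Chevalley--Eilenberg cohomology. Deformations of the half-Witt algebra are
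obtained there by pairing derivations with the first cohomology of $W_m$ with
coefficients in functions. This space is spanned by the divergence and the
classes of the forms $x_i^{p-1}dx_i$. We use these classes in two ways.

First, we twist the coframe $dx_1,\ldots,dx_m$ by the forms $x_i^{p-1}dx_i$
so that $m-1$ of its members have no common first integral other than constants.
Those $m-1$ forms give the structures on $S_m$ and $K_3$.

Second, for $K_{2r+1}$ with $r\ge2$ we show that a right-symmetric structure
would have to come from the divergence and a closed $1$-form. The resulting
cocycle has too large a kernel, which we find among the $p$-th powers of a twisted
Reeb field.

We need to know the simple modules of dimension at most $\dim L$, for arbitrary
$p$-characters. For the classical algebras we use the tables of L\"ubeck
\cite{Lu}. For $H_m$ and $K_m$ we prove what we need directly. Their restricted
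simple modules were studied in \cite{Sh}, \cite{Ho}. For the general theory of
modular Lie algebras see \cite{SF}.

\section{Cocycles and modules.}

The field $\K$ is algebraically closed of characteristic $p>5$. Lie algebras and
modules are finite-dimensional.

\subsection{Bijective cocycles}
A $1$-cocycle is a linear map $c:L\to M$ with $c([a,b])=a\,c(b)-b\,c(a)$. The
following criterion is well known.

\begin{lm}\label{coc}
A Lie algebra $L$ has a right-symmetric structure if and only if there is a
bijective cocycle $c:L\to M$. If in this case $L$ is simple, then there is a
surjective cocycle from $L$ onto a nontrivial simple module.
\end{lm}

\pf Given $\circ$, take $M=L$, $a\,m=-m\circ a$ and $c=id$. Given $c$, put
$a\circ b=-c^{-1}(b\,c(a))$. For the last claim, compose $c$ with a map onto a
simple quotient of $M$. This quotient is nontrivial, because a cocycle from a
perfect Lie algebra to a trivial module is zero. $\bullet$

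\subsection{Restricted simple Lie algebras}
Let $O=\K[x_1,\ldots,x_m]/(x_1^p,\ldots,x_m^p)$, and let $\Omega^j$ be its module
of $j$-forms. The closed $1$-forms modulo $dO$ have the basis $x_i^{p-1}dx_i$.
Denote by $\int g$ the coefficient of $(x_1\cdots x_m)^{p-1}$ in $g$, and put
$O'=\ker\int$. The Lie derivative is denoted by $\Lie$.

The Witt algebra is $W_m=Der\,O$. For $m\ge3$, the special algebra $S_m$ consists
of the fields $\xi$ for which $i_\xi(dx_1\wedge\cdots\wedge dx_m)$ is exact. Its
dimension is $(m-1)(p^m-1)$.

Let $P$ be the algebra $O$ in $2r$ variables $x_1,y_1,\ldots,x_r,y_r$, with the
bracket
$$\{f,g\}=\sum_i(f_{x_i}g_{y_i}-f_{y_i}g_{x_i}).$$
Let $P_j$ be its component of degree $j$, $0\le j\le\tau=2r(p-1)$. Then
$P_2\cong sp_{2r}$. The letters $\ell,\ell'$ denote elements of $P_1$. The
multiplication $P_j\times P_{\tau-j}\to P_\tau$ is a perfect pairing. Hence
\begin{equation}\label{ann}
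0\ne g\in P_j,\quad P_i\,g=0\quad\Longrightarrow\quad j>\tau-i.
\end{equation}
The Hamiltonian algebra $H_{2r}=P'/\K$ acts on $O=P$ by the fields
$X_f=\{f,\cdot\}$. Its dimension is $p^{2r}-2$.

For the contact algebra let $m=2r+1$, $O=P[t]/(t^p)$, $\deg t=2$, and
$$\theta=dt+\tfrac12\sum_i(x_idy_i-y_idx_i).$$
The fields that preserve $O\theta$ are the fields $X_f$, $f\in O$, given by
$$X_f(g)=(f-\tfrac12\mathcal Ef)g_t+\tfrac12f_t\,\mathcal Eg+\{f,g\},$$
where $\mathcal E$ is the Euler operator in $x,y$. We have
$$\theta(X_f)=f,\qquad \Lie_{X_f}\theta=f_t\theta,\qquad
\operatorname{div}X_f=(r+1)f_t.$$
The corresponding bracket on $O$ is $[f,g]=X_f(g)-f_tg$. The algebra $K_m$ is $O$
if $r+2\not\equiv0 \pmod p$, and $O'$ otherwise.

For $L=H_m$ or $K_m$, let $L_i$ be the space of functions of degree $i+2$ in $L$.
Put $L_-=\oplus_{i<0}L_i$ and $L_{(j)}=\oplus_{i\ge j}L_i$. The algebra $L_-$ is
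generated by $L_{-1}$, and a basis of $L_-$ gives a basis of the $O$-module $W_m$.
We have $L_0=P_2$ for $H_m$, and $L_0=P_2\oplus\K t$ for $K_m$. The field $X_{2t}$
is the degree operator.

By the classification theorem \cite{BW}, \cite{PS}, {\it a restricted simple Lie
algebra over $\K$ is classical or is one of $W_m,S_m,H_{2r},K_{2r+1}$.} Here
classical means $Lie(G)$ modulo its center, where $G$ is a simple simply connected
algebraic group.

\subsection{A lower bound for dimensions of modules}
A module has {\it $p$-character} $\chi\in L^*$ if $x^p-x^{[p]}$ acts on it as
$\chi(x)^p$ for all $x\in L$. Every simple module has a $p$-character. The next
lemma is a variant of the arguments used for the Kac--Weisfeiler conjecture; compare
\cite{Pr}.

\begin{lm}\label{bound}
Let $L=\oplus L_i$ be a graded restricted Lie algebra, $L_i^{[p]}\subseteq L_{pi}$,
and let $M\ne0$ have $p$-character $\chi$. Suppose that $k\ge1$ and
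$\chi(L_j)=0$ for $j>k$. Let $n_i$ be the rank of the pairing $\chi([x,y])$,
$y\in L_i$, $x\in L_{k-i}$. Then
$$\dim M\ge p^s,\qquad s=\sum_{i<k/2}n_i.$$
\end{lm}

\pf Put $\mathfrak m=\oplus_{j>k/2}L_j$ and $\mathfrak q=\oplus_{i\le k/2}L_i$.
The subalgebra $\oplus_{j>k}L_j$ acts nilpotently, and it contains the brackets
and the $p$-th powers of elements of $\mathfrak m$. So there is $v\ne0$ with
$xv=\chi(x)v$ for all $x\in\mathfrak m$.

Give $L_i$ the weight $k-i$. Let $M_d$ be spanned by the vectors
$y_1\cdots y_nv$, where the $y_a\in\mathfrak q$ are homogeneous of total weight at
most $d$. Then
$$(x-\chi(x))M_d\subseteq M_{d-j}\quad(x\in L_j\subseteq\mathfrak m),\qquad
L_iM_d\subseteq M_{d+k-i}.$$
Indeed, for a given $d$ the first inclusion implies the second. The first follows
by induction on $d$ from $(x-\chi(x))yw=y(x-\chi(x))w+[x,y]w$.

The elements of $\mathfrak q$ induce commuting operators $\bar y$ on
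$B=\oplus M_d/M_{d-1}$. Thus $B$ is a graded quotient of the symmetric algebra
$S(\mathfrak q)$, with $B_0=\K$. For $x\in L_j\subseteq\mathfrak m$, the operator
$x-\chi(x)$ induces an operator $\bar x$ of degree $-j$, and $\bar x(1)=0$. For
$y\in L_i\subseteq\mathfrak q$, the commutator $[\bar x,\bar y]$ equals
$\overline{[x,y]}$ if $i+j\le k/2$, equals $\chi([x,y])$ if $i+j=k$, and is zero
otherwise. Hence $\bar x$ is a derivation of $B$.

Choose homogeneous $x_a\in\mathfrak m$ and $y_a\in\mathfrak q$, $1\le a\le s$, such
that $\bar x_a(\bar y_b)$ has constant term $\delta_{ab}$. The monomials
$\bar y_1^{e_1}\cdots\bar y_s^{e_s}$, $0\le e_a<p$, are independent. To see this,
take in a relation a monomial with the least $\sum e_a$, apply
$\bar x_1^{e_1}\cdots\bar x_s^{e_s}$, and take the constant term. $\bullet$

\subsection{Small modules of classical algebras}
Let $L$ be classical of rank $l$, with highest root $\beta_0$. We call the
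$G$-conjugates of $e_{\beta_0}$ long root elements. Their span is a nonzero ideal,
so it is $L$.

\begin{lm}\label{small}
A simple $L$-module of dimension at most $\dim L$ is restricted, and its highest
weight $\mu$ satisfies $\langle\mu,\beta_0^\vee\rangle\le2$. The only nontrivial
simple $sp_{2r}$-module of dimension at most $2r$ is the natural one.
\end{lm}

\pf If $\chi\ne0$, then after conjugation $\chi(e_{\beta_0})\ne0$. Grade $L$ by a
regular dominant cocharacter for which no root has half the degree $k$ of
$\beta_0$. There are $h^\vee-2$ pairs of roots with sum $\beta_0$, where $h^\vee$
is the dual Coxeter number. The pair $h_{\beta_0},e_{\beta_0}$ also contributes to
$s$ in lemma~\ref{bound}. So $s=h^\vee-1\ge l$, and the dimension is at least
$7^l>\dim G$.

Restricted simple modules come from simple $G$-modules with restricted highest
weights. By the lists of \cite{Lu}, a nontrivial one of dimension at most $\dim G$
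is among the following:
\begin{itemize}
\item the module with highest weight $\beta_0$;
\item a module with a fundamental highest weight in type $A_l$ or $C_l$;
\item a module with highest weight $2\omega_1$ or $2\omega_l$ in type $A_l$;
\item a natural or spin module in type $B_l$ or $D_l$;
\item a smallest nontrivial module of $G_2$, $F_4$, $E_6$ or $E_7$.
\end{itemize}
All of them satisfy the inequality. The last claim is contained in the same
lists. $\bullet$

\section{Constructions of right-symmetric structures.}

\subsection{Deformations of the half-Witt algebra}\label{witt}
A $1$-form $\alpha$ is closed exactly when $\xi\mapsto\alpha(\xi)$ is a cocycle
$W_m\to O$. So a basis of $\Omega^1$ that consists of closed forms gives a
bijective cocycle $W_m\to O^m$. The basis $dx_1,\ldots,dx_m$ gives the half-Witt
multiplication.

If $dx_j$ is replaced by $dx_j+\eps x_i^{p-1}dx_i$, the multiplication changes in
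first order by
$$(\xi,\eta)\mapsto\eps\,x_i^{p-2}\,\xi(x_i)\,\eta(x_i)\,\der_j.$$
This is one of the standard cocycles of \cite[\S5]{Dz}. Coframes twisted in this
way give the two new structures.

\subsection{Special algebras}
\begin{thm}\label{S}
Put $\alpha_i=dx_{i+1}-x_i^{p-1}dx_i$. The map
$$c:S_m\to(O')^{m-1},\qquad c(\xi)=(\alpha_1(\xi),\ldots,\alpha_{m-1}(\xi)),$$
is a bijective cocycle.
\end{thm}

\pf The space $O'$ is stable under fields with zero divergence. Let $\alpha$ be a
closed $1$-form and $\xi\in S_m$. The form
$\alpha\wedge i_\xi(dx_1\wedge\cdots\wedge dx_m)$ is exact, so
\begin{equation}\label{int}
\textstyle\int\alpha(\xi)=0.
\end{equation}
Thus $c$ is a cocycle with values in $(O')^{m-1}$. The two dimensions agree, so it
suffices to prove that $c$ is injective.

The fields annihilated by all $\alpha_i$ are the multiples $g\Xi$ of
$$\Xi=\der_1+x_1^{p-1}\der_2+\cdots+(x_1\cdots x_{m-1})^{p-1}\der_m.$$
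Number the monomial $x^a$ by $\sum a_ip^{i-1}$. Then $\Xi$ takes monomial number
$n>0$ to a nonzero multiple of monomial number $n-1$. Hence $\ker\Xi=\K$.

If $g\Xi\in S_m$, then $0=\operatorname{div}(g\Xi)=\Xi(g)$, so $g$ is constant.
But $\Xi\notin S_m$, since it violates (\ref{int}) for $\alpha=x_m^{p-1}dx_m$.
So $g=0$. $\bullet$

\subsection{The contact algebra in three variables}
Let $L=K_3$. It consists of all fields that preserve $O\theta$, and
$\dim L=p^3$. Put
$$u=1+t+\tfrac12xy,\qquad v=1+x,\qquad w=yv/u.$$
Then $u-1,v-1,w$ are coordinates on $O$, and $\theta/u=du/u-w\,dv/v$. Fix
$\eps\in\K\setminus\mathbb F_p$ and put $b=w^{p-1}+\eps w^{p-2}$. The forms
$$\alpha_1=du/u-wb\,dw,\qquad\alpha_2=dv/v-b\,dw,\qquad\gamma=w^{p-1}dw$$
are closed and independent modulo $dO$. Moreover, $\theta/u=\alpha_1-w\alpha_2$.

\begin{thm}\label{K3}
The map
$$c:K_3\to M=\Omega^1/(O\theta+dO+\K\gamma),\qquad
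c(\xi)=i_\xi(\alpha_1\wedge\alpha_2),$$
is a bijective cocycle.
\end{thm}

\pf The denominator is a submodule, since $\Lie_\xi\gamma=d(\gamma(\xi))$. If
$\theta\wedge d(g\theta)=0$, then $g=0$, because $\theta\wedge d\theta$ is a volume
form. In particular $O\theta$ contains no nonzero closed form. So
$\dim M=3p^3-p^3-(p^3-1)-1=p^3$.

The form $\beta=\alpha_1\wedge\alpha_2$ is closed. Hence
$$i_{[\xi,\eta]}\beta=\Lie_\xi i_\eta\beta-\Lie_\eta i_\xi\beta
+d(i_\eta i_\xi\beta),$$
and $c$ is a cocycle.

Both $\alpha_1$ and $\alpha_2$ annihilate $\Xi=\der_w+bv\der_v+wbu\der_u$. On
$u^iv^j\K[w]$, $0\le i,j<p$, this field acts as $\der_w+a$, where $a=jb+iwb$. By
Jacobson's formula,
$$(\der_w+a)^p=a^p+\der_w^{p-1}(a)=-(j+i\eps).$$
This is nonzero unless $i=j=0$. Therefore $\ker\Xi=\K$.

Suppose $c(\xi)=0$, that is, $i_\xi\beta=g\theta+\sigma$ with
$\sigma\in dO+\K\gamma$. Then $\Lie_\xi\beta=d(g\theta)$. Since
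$\theta\wedge\beta=0$ and $\xi$ preserves $O\theta$, we have
$\theta\wedge\Lie_\xi\beta=0$. So $g=0$. With $f_i=\alpha_i(\xi)$ we get
$$f_1\alpha_2-f_2\alpha_1=\sigma.$$
Apply $d$ and contract with $\Xi$. This gives $\Xi f_1=\Xi f_2=0$, so $f_1,f_2$
are constants. They vanish, because $\alpha_1,\alpha_2,\gamma$ are independent
modulo $dO$. Thus $\theta(\xi)=0$, and $\xi=0$. $\bullet$

\section{Small modules of Hamiltonian and contact algebras.}

In this section $L$ is $H_{2r}$ with $r\ge1$, or $K_{2r+1}$ with $r\ge2$. In the
Hamiltonian case we read $\theta=0$, $f_t=0$ and $\lambda=0$.

\subsection{Twisted densities and forms}
Write $s_1,\ldots,s_m$ for all the coordinates. Let $\lambda\in\K$ and
$\alpha=\sum a_is_i^{p-1}ds_i$, $a_i\in\K$. Denote by $F_{\lambda,\alpha}$ the
space $O$ with the action
$$f\cdot g=X_f(g)+\lambda f_tg+\alpha(X_f)g.$$
Put $F_\lambda=F_{\lambda,0}$, so that $F_0=O$. The pairing $\int gh$ identifies
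the dual of $F_{\lambda,\alpha}$ with $F_{r+1-\lambda,-\alpha}$ for $K_m$, and with
$F_{0,-\alpha}$ for $H_m$. In particular, the coadjoint module of $K_m$ is
$F_{r+2}$, or $O/\K$ if $p$ divides $r+2$.

By Jacobson's formula, $f^p-f^{[p]}$ acts on $F_{\lambda,\alpha}$ as multiplication
by a function. This function is killed by $L_-$, so it is constant. Thus
$F_{\lambda,\alpha}$ has a $p$-character $\chi$. If $f$ is $x_i$, $y_i$ or $1$,
then $X_f$ has the value $\pm\der/\der s_j$ at the origin for some $j$, and
$\chi(f)^p=\mp a_j$. So $\chi|_{L_-}$ can be prescribed arbitrarily by the choice
of $\alpha$.

Let $d_\alpha=d+\alpha\wedge$, and let $f$ act on forms by
\begin{equation}\label{cartan}
i_{X_f}d_\alpha+d_\alpha i_{X_f}=\Lie_{X_f}+\alpha(X_f).
\end{equation}
As in the Rumin complex \cite{Ru}, put
$$E^1=\Omega^1/O\theta,\qquad E^2=\Omega^2/(\theta\wedge\Omega^1+O\,d\theta).$$
These modules have the same $p$-character as $F_{0,\alpha}$, and $d_\alpha$ induces
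a homomorphism $E^1\to E^2$.

The fibre at the origin of each of our modules is an $L_{(0)}$-module killed by
$L_{(1)}$. Every one-dimensional $L_0$-module is the fibre of some
$F_{\lambda,\alpha}$. Denote the fibre of $E^1$ by $V_0$. It is the natural
$sp_{2r}$-module, and $2t$ acts on it as $1$. The fibre of $E^2$ is a quotient of
$\wedge^2V_0$.

\begin{lm}\label{recip}
Let $E$ be one of $F_{\lambda,\alpha},E^1,E^2$, with fibre $V$ and $p$-character
$\chi$. A nonzero submodule of $E$ has nonzero image in $V$. If $M$ has
$p$-character $\chi$, then every $L_{(0)}$-homomorphism $M\to V$ lifts to an
$L$-homomorphism $M\to E$.
\end{lm}

\pf Take an $O$-basis of $E$ that consists of constant forms in the $dx_i,dy_i$.
Up to terms of higher degree, $f\in L_-$ acts on the coefficients by $X_f$. These
fields have only the constants as common kernel. So the lowest degree of a nonzero
element can be reduced to $0$ by the action of $L_-$. This proves the first claim.

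Hence the natural map from $E$ to the coinduced module
$Hom_{u_\chi(L_{(0)})}(u_\chi(L),V)$ is injective. Both have dimension
$p^m\dim V$, so it is bijective. The second claim is now Frobenius reciprocity.
$\bullet$

\begin{lm}\label{sub}
A nontrivial composition factor of $F=F_{\lambda,\alpha}$ is either a submodule of
$F$ of dimension at least $p^m-1$, or isomorphic to a submodule of $O/\K$ of
dimension at least $p^m-2$.
\end{lm}

\pf Let $N\subseteq F$ be a submodule with $\dim N>1$. The lowest terms of its
elements span a graded submodule $N_*\subseteq F_\lambda$ of the same dimension.
Applying $L_{-1}$ to an element of least positive degree, we see that $N_*$
contains a nonzero linear form. So it contains $P_1$. Therefore it contains
$$f\cdot y_1=f_{x_1}+(\tfrac12+\lambda)y_1f_t\qquad(f\in L).$$
These elements span a space of dimension at least $(p-1)p^{m-1}-1>p^m/2$.

The same applies to $N^\perp\subseteq F^*$. Hence a proper nonzero submodule of $F$
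has dimension $1$ or $p^m-1$. A one-dimensional submodule is trivial. By
lemma~\ref{recip} it is spanned by an invertible function, and multiplication by
that function gives $O\cong F$. The lemma follows. $\bullet$

\subsection{The coadjoint action}
\begin{lm}\label{sp}
If $0\ne g\in P_j$ and $0<j<\tau$, then $\dim\{P_2,g\}\ge2r$.
\end{lm}

\pf The lines $\K g$ for which this dimension is least form a closed
$Sp_{2r}$-stable set. By Borel's fixed point theorem, we may assume that $g$ is an
eigenvector of a Borel subgroup. Its weight $\mu=\sum\mu_a\eps_a$ has $|\mu_a|<p$.

If $\mu=0$, then $g$ is $Sp_{2r}$-invariant, so $\ell\{\ell,g\}=0$ for all $\ell$.
Polarize and multiply by $\ell$. We get $\ell^2\{\ell',g\}=0$. By (\ref{ann}),
$\{\ell',g\}=0$ for all $\ell'$, which is impossible.

So some $\mu_a\ne0$. If $\beta$ is a positive root and
$\langle\mu,\beta^\vee\rangle\not\equiv0\pmod p$, then $e_{-\beta}g\ne0$. This holds
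for $\beta=2\eps_a$. For each $b\ne a$ it holds for at least two of the three
positive roots $\eps_a+\eps_b$, $\pm(\eps_a-\eps_b)$, $2\eps_b$. Together with $g$,
we obtain $2r$ vectors of different weights in $\{P_2,g\}$. $\bullet$

\begin{lm}\label{gen}
For $L=K_m$ and $k\ge2$ we have $L_k=[L_1,L_{k-1}]$. The $sp_{2r}$-module
$L_1=P_3\oplus tP_1$ has no trivial quotient, and $Hom_{sp_{2r}}(P_3,P_1)=0$.
\end{lm}

\pf A nonzero functional on $L_k$ is given by a homogeneous $g\in F_{r+2}$ of
degree $\tau+2p-4-k$. We must show that $L_1\cdot g\ne0$. Suppose the contrary. If
$g$ is constant, then $p$ does not divide $r+2$, and
$(t\ell)\cdot1=(r+2)\ell\ne0$. So $g$ is not constant.

We have $\ell^3\cdot g=\ell^2w_\ell$, where $w_\ell=3\{\ell,g\}-\frac12\ell g_t$.
Polarize $\ell^2w_\ell=0$ and multiply by $\ell$. We get $\ell^3w_{\ell'}=0$, so
$P_3w_\ell=0$. Write $g=\sum_{i\le j}t^ig_i$ with $g_i\in P$ and $g_j\ne0$. The
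coefficient of $t^j$ in $w_\ell$ is $3\{\ell,g_j\}$. By (\ref{ann}), either $g_j$
is constant or $\deg g_j\ge\tau-1$.

In the first case $j\ge1$. The coefficient of $t^{j-1}$ in $w_\ell$ is linear, so
it vanishes:
$$3\{\ell,g_{j-1}\}=\tfrac12jg_j\ell.$$
Thus an element of $sp_{2r}$ acts on $P_1$ as a nonzero scalar, which is impossible.

In the second case $g=t^jg_j$, and the degree of $g$ forces $j\le p-3$. The
coefficient of $t^{j+1}$ in $(t\ell)\cdot g$ is $\{\ell,g_j\}$. It is nonzero for
some $\ell$, again a contradiction.

For the remaining claims, let $\{\ell',\ell\}=1$. The element $\ell\ell'\in P_2$
has eigenvalue $3$ on $\ell^3$ and eigenvalue $1$ on $t\ell$. On $P_1$ its only
eigenvalues are $0,\pm1$. The cubes span $P_3$, and the claims follow. $\bullet$

\begin{prp}\label{height}
If $M$ is simple with $p$-character $\chi$ and $\dim M\le\dim L$, then
$\chi(L_{(1)})=0$.
\end{prp}

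\pf Otherwise let $k\ge1$ be maximal with $\chi(L_k)\ne0$. Write
$\chi(f)=\int fg$ on $L_k$, with $g$ homogeneous. In lemma~\ref{bound} we have
$n_i=\dim L_i\cdot g$, calculated in $L^*$. For $H_m$, lemma~\ref{sp} gives
$n_0\ge2r$, so $\dim M\ge p^m>\dim L$. For $K_m$ it suffices to show that
$s\ge2r+2=m+1$.

Let $k\le2$. For nonzero $f\in L_{-1}$ or $L_{-2}$, the operator $\ad f$ is a
partial derivative in suitable homogeneous coordinates. Since $k+2<p-1$, its image
contains $L_k$. So $n_{-1}=2r$ and $n_{-2}=1$. Also $n_0\ge1$, since $2t$ acts on
$L_k$ as $k$.

Let $k\ge3$. There are four cases.

(a) $g$ is constant. Then $f\cdot1=(r+2)f_t$ with $r+2\ne0$ in $\K$, and $k>4$.
So $n_0=1$, $n_1=2r$ and $n_2\ge1$.

(b) $g$ is linear. Then $n_0=2r$ and $n_1\ge\dim P_2\ge2$.

(c) $\deg g\ge2$ and $P_2\cdot g\ne0$. Lemma~\ref{sp}, applied to a coefficient of
$g$ as a polynomial in $t$, gives $n_0\ge2r$. Clearly $n_{-1}\ge1$, and $n_1\ge1$
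by lemma~\ref{gen}.

(d) $\deg g\ge2$ and $P_2\cdot g=0$. The maps $L_{\pm1}\to L_{\pm1}\cdot g$ are
nonzero and $sp_{2r}$-linear. So $n_{-1}=2r$, and $n_1\ge2$ by lemma~\ref{gen}.
$\bullet$

\subsection{Simple modules of dimension at most $\dim L$}
\begin{lm}\label{fibre}
Let $M$ be simple and $\dim M\le\dim L$. A simple $L_{(0)}$-quotient $V$ of $M$ is
one-dimensional or isomorphic to $V_0$.
\end{lm}

\pf By proposition~\ref{height}, $L_{(1)}$ acts nilpotently on $M$, so it kills
$V$. Put $U=V^*\subseteq N=M^*$.

The restricted enveloping algebra $u(L_-)$ acts on $O$ from the right by
$$f\cdot D_1\cdots D_n=[\ldots[f,D_1],\ldots,D_n].$$
Let $pr_0$ denote the projection to $L_0$. Define a bilinear form on
$(L\otimes U^*)\times(u(L_-)\otimes U)$ by
$$B_U(f\otimes\phi,\;D\otimes u)=\phi\big(pr_0(f\cdot D)\,u\big).$$
We claim that
\begin{equation}\label{rank}
\rk B_U\le\dim N.
\end{equation}

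Let $N_d$ be spanned by the vectors $D_1\cdots D_nu$, where $u\in U$ and the
$D_a\in L_-$ are homogeneous of total degree at least $-d$. Then
$L_iN_d\subseteq N_{d-i}$. So $\oplus N_d/N_{d-1}$ is a graded $L$-module, on which
$L_-$ acts through $u(L_-)$. In this module the $U$-component of $fDu$ is
$pr_0(f\cdot D)u$. Hence $B_U$ depends on $D\otimes u$ only through $Du$, which
proves (\ref{rank}). The argument applies to any module $N$ with a $p$-character
and any $L_{(0)}$-submodule $U$ killed by $L_{(1)}$.

The pairing $\langle f,D\rangle=(f\cdot D)(0)$ between $O$ and $u(L_-)$ is perfect.
Choose a homogeneous basis $D_1,\ldots,D_m$ of $L_-$ with $D_1\in L_{-1}$. Let
$D^a$, $0\le a_i<p$, be the ordered monomials in which $D_1$ stands last, and let
$f_a$ be the dual basis of $O$. Let $e=(2,0,\ldots,0)$. Then $f_e$ is a nonzero
multiple of a square $\ell^2$, and every $\ell\ne0$ arises for some choice of basis.

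If $C\ne D^e$ is an ordered monomial of degree $-2$, then $D_1$ has exponent at
most $b_1+1$ in every term of $D^bC$. Therefore
$$pr_0(f_{a+e}\cdot D^b)=\delta_{ab}f_e\qquad(b_1\le a_1\le p-3).$$
All these $f_{a+e}$, with at most one exception, belong to $L$. So $B_U$ has a
block triangular submatrix, and
$$\rk B_U\ge\big((p-2)p^{m-1}-1\big)\rk(\ell^2|_U).$$
Since $2(p-2)p^{m-1}-2>p^m$, every $\ell^2$ has rank at most $1$ on $U$.

Suppose $\dim U>1$. Then $U$ is a nontrivial simple $sp_{2r}$-module. The matrix of
$\ell^2$ on $U$ has entries quadratic in $\ell$ and has rank at most $1$. By unique
factorization, it is the product of a column and a row of homogeneous polynomials.
The values of the column span $U$, and the values of the row span $U^*$. So neither
is constant, and both are linear. Thus $\dim U\le2r$, and $U$ is the natural module
by lemma~\ref{small}. This finishes the proof for $H_m$.

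For $K_m$ we must still determine the scalar by which $t$ acts. Let $U_0=V_0^*$.
Since $V_0$ is an $L_{(0)}$-quotient of $O/\K$, the inequality (\ref{rank}) gives
$\rk B_{U_0}<p^m$. If $U\not\cong U_0$, identify $U$ and $U_0$ as
$sp_{2r}$-modules. Then $B_U-B_{U_0}$ is a nonzero multiple of the form
$\phi(u)\langle f_t,D\rangle$. Its rank is at least $2r((p-1)p^{m-1}-1)$, which
exceeds $2p^m$ because $r\ge2$. So $\rk B_U>p^m$, contrary to (\ref{rank}).
$\bullet$

\begin{thm}\label{modules}
Every nontrivial simple $L$-module $M$ with $\dim M\le\dim L$ is a composition
factor of some $F_{\lambda,\alpha}$.
\end{thm}

\pf Suppose that $M$ has a one-dimensional $L_{(0)}$-quotient. Choose $\lambda$ so
that this quotient is the fibre of $F_{\lambda,\alpha}$, and $\alpha$ so that the
$p$-characters agree on $L_-$. Then they agree on $L$, and $M$ embeds in
$F_{\lambda,\alpha}$ by lemma~\ref{recip}.

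Otherwise, by lemma~\ref{fibre}, every simple $L_{(0)}$-quotient of $M$ is $V_0$.
As before, $M$ embeds in $E^1$ for a suitable $\alpha$. The weights of
$\wedge^2V_0$ are $0$ and $\pm\eps_a\pm\eps_b$, $a\ne b$, so $V_0$ is not one of
its composition factors. By lemma~\ref{recip}, the map $d_\alpha:M\to E^2$ is zero.

The kernel of $d_\alpha:E^1\to E^2$ is the module $Z$ of $d_\alpha$-closed
$1$-forms. For $H_m$ this is the definition. For $K_m$, an element of the kernel
has a unique representative $\sigma$ with $d_\alpha\sigma=\theta\wedge\eta$ for
some $\eta$. Applying $d_\alpha$, we get $d\theta\wedge\eta\equiv0$ modulo
$\theta$. Since $r\ge2$, it follows that $\eta\in O\theta$. So $d_\alpha\sigma=0$.

By (\ref{cartan}), $L\cdot Z\subseteq d_\alpha O$. Hence $M=L\cdot M$ lies in
$d_\alpha O$, which is a quotient of $F_{0,\alpha}$. $\bullet$

\section{Algebras without right-symmetric structures.}

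\subsection{Classical algebras}
We adapt the determinant argument of Helmstetter \cite{He}. The point is that a
module of dimension $\dim L$ can be exponentiated along the long roots.

\begin{thm}\label{class}
A classical simple Lie algebra $L$ has no right-symmetric structure.
\end{thm}

\pf Let $c:L\to M$ be a bijective cocycle. Define a representation $\rho$ on
$M\oplus\K$ by $\rho(x)(m,a)=(xm+a\,c(x),0)$. For $w$ in the affine hyperplane
$A=M\times\{1\}$, let $\Delta(w)$ be the determinant of the map $L\to M$,
$x\mapsto\rho(x)w$, in fixed bases. Then $\Delta(0,1)\ne0$.

Let $e,h,f$ be an $sl_2$-triple conjugate to that of $\beta_0$. By
lemma~\ref{small}, the eigenvalues of $\rho(h)$ lie in $\{0,\pm1,\pm2\}$. This set
contains neither $3$ nor $4$, since $p\ge7$. Hence $\rho(e)^3=\rho(f)^3=0$. Put
$$u_e(s)=1+s\rho(e)+\tfrac12s^2\rho(e)^2,\qquad
g_e(s)=\sum_{n=0}^4\frac{s^n}{n!}(\ad e)^n.$$
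Then $u_e(s)\rho(x)u_e(s)^{-1}=\rho(g_e(s)x)$. Both operators are unipotent, and
$u_e(s)$ preserves $M$ and $A$. Therefore $\Delta$ is invariant under the connected
algebraic group $\Gamma$ generated by all the $u_e(s)$.

The differential of the orbit map of $\Gamma$ at $(0,1)$ has all the vectors $c(e)$
in its image, and these span $M$. So the orbit is dense in $A$, and $\Delta$ is a
nonzero constant.

On the other hand, the composition factors of $M$ over
$\mathfrak s=\langle e,h,f\rangle$ are restricted and have highest weights $0,1,2$.
Their first cohomology vanishes: for weight $0$ because $\mathfrak s$ is perfect,
and for weights $1,2$ because the Casimir element acts invertibly. So
$c|_{\mathfrak s}$ is a coboundary. This means that $\rho(\mathfrak s)w=0$ for some
$w\in A$. Then $\Delta(w)=0$, a contradiction. $\bullet$

\subsection{Hamiltonian algebras}
\begin{thm}\label{ham}
The algebra $L=H_{2r}$ has no right-symmetric structure.
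\end{thm}

\pf Otherwise, by lemma~\ref{coc}, there is a surjective cocycle onto a nontrivial
simple module $S$, and $\dim S\le p^m-2$. By theorem~\ref{modules} and
lemma~\ref{sub}, $S$ is a submodule of $P/\K$ of dimension $p^m-2$. It meets the
simple submodule $P'/\K$, so $S\cong L$. The cocycle is then an invertible
derivation of $L$.

We finish by Jacobson's argument \cite{Ja}. The semisimple part $D$ of this
derivation is also an invertible derivation. If $Dx=ax$, then $D$ commutes with
$(\ad x)^p=\ad x^{[p]}$. So $Dx^{[p]}=0$, and $x^{[p]}=0$. By the Engel--Jacobson
theorem, applied to the eigenvectors of $D$, the algebra $L$ is nilpotent. This is
a contradiction. $\bullet$

\subsection{Cocycles of contact algebras}
From now on $L=K_{2r+1}$, $r\ge2$. For $\lambda\in\K$ and an arbitrary closed
$1$-form $\alpha$, define
$$T_{\lambda,\alpha}:O\to O,\qquad T_{\lambda,\alpha}(f)=\lambda f_t+\alpha(X_f).$$
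Its restriction to $L$ is a cocycle with values in $O$.

\begin{prp}\label{h1}
Every cocycle from $L$ to $O$ or to $O/\K$ is induced by some
$T_{\lambda,\alpha}$. For $\lambda\ne0$, every cocycle $L\to F_\lambda$ is a
coboundary.
\end{prp}

\pf Let $c:L\to M$ be a cocycle, where $M$ is $F_\lambda$ or $O/\K$. In the latter
case put $\lambda=0$. The coboundaries in $O$ are the maps $T_{0,dg}$. The element
$2t$ acts semisimply on cochains, and cocycles of nonzero weight are coboundaries.
So we may assume that $c$ has weight $0$.

If $M=O/\K$, lift $c|_{L_-}$ to a map $L_-\to O$ of weight $0$. Its differential is
a scalar $2$-form on $L_-$ of weight $0$. The weights of $\wedge^2L_-$ are $-2$ and
$-3$, so this form vanishes.

Thus in all cases $c|_{L_-}$ is given by a cocycle $L_-\to O$. Since $L_-$ spans
$W_m$ freely over $O$, this cocycle is $f\mapsto\alpha(X_f)$ for a closed form
$\alpha$. We have $\Lie_{X_{2t}}\alpha=-2\lambda\alpha$. If $\lambda\ne0$, then
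$\alpha=dg$ with $g=-\alpha(X_{2t})/(2\lambda)$, and we subtract from $c$ the
coboundary of $g$. If $\lambda=0$, we subtract $T_{0,\alpha}$. Now $c(L_-)=0$, and
$c$ still has weight $0$.

Let $j\ge0$ be least with $c(L_j)\ne0$. Then $c(L_j)$ is killed by $L_-$. So it
consists of constants if $M=F_\lambda$, and of linear forms if $M=O/\K$. These have
weights $2\lambda$ and $1$, respectively.

If $j=0$, the weights force $M=O$. Then $c|_{L_0}$ is a character of $L_0$, and we
remove it by subtracting a multiple of $f\mapsto f_t$.

If $j=1$, then $c|_{L_1}$ is $L_0$-linear. By lemma~\ref{gen}, $M=O/\K$ and
$c|_{L_1}$ is a multiple of $f\mapsto f_t$. We subtract this multiple.

Finally, $j\ge2$ is impossible, since then $c(L_j)=c([L_1,L_{j-1}])=0$. So nothing
is left after these subtractions. $\bullet$

\subsection{Twisted Reeb fields}
\begin{prp}\label{reeb}
For every $\lambda$ and every closed $\alpha$, the space $T_{\lambda,\alpha}^{-1}(\K)$
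has dimension at least $3$.
\end{prp}

\pf By scaling and semicontinuity, it suffices to treat $\lambda=1$ and generic
$\alpha$. There is a unique field $\Xi$ with
$$\theta(\Xi)=1,\qquad i_\Xi(d\theta+\alpha\wedge\theta)=0.$$
It is obtained from $\der_t$ by adding the field in $\ker\theta$ that is dual to
$\alpha$ under $d\theta$. So it depends polynomially on $\alpha$.

Adjoin to the de Rham algebra $\Omega^*$ a function $u$ with $u^p=1$ and
$du=u\alpha$. We get a differential algebra
$\oplus_{n\in\mathbb Z/p}\,u^n\Omega^*$. Put $\iota=u^{-1}i_\Xi$ and
$R=d\iota+\iota d$. Then $R$ is a derivation. It commutes with $d$, lowers the
exponent of $u$ by $1$, and kills $u\theta$.

For $j\ge1$, the operator $R_j=R^{p^j}$ is again a derivation that commutes with
$d$ and kills $u\theta$. It preserves the exponent of $u$. So it acts on $\Omega^*$
as $\Lie_{\xi_j}$ for some $\xi_j\in W_m$, and $R_j(u)=b_ju$ with $b_j\in O$. The
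equations $R_j(du)=dR_j(u)$ and $R_j(u\theta)=0$ give
$$db_j=d(\alpha(\xi_j)),\qquad\Lie_{\xi_j}\theta=-b_j\theta.$$
Hence $\xi_j=X_f$ for some $f$ with $f_t=-b_j$, and $f_t+\alpha(X_f)\in\K$. That
is, $f\in T_{1,\alpha}^{-1}(\K)$.

The fields $\xi_1,\xi_2,\xi_3$ depend polynomially on $\alpha$. It remains to find
one $\alpha$ for which they are independent. Since $r\ge2$, we can put
$$h=1+t+\eps_1x_1y_1+\eps_2x_2y_2,\qquad\alpha=-dh/h,$$
with $\eps_1,\eps_2\in\K$. The identities $i_{X_h}d\theta=h_t\theta-dh$ and
$X_h(h)=hh_t$ show that $\Xi=X_h/h$. We have $d(uh)=0$ and $(uh)^p=1$. Hence
$R=(uh)^{-1}\Lie_{X_h}$ and $\xi_j=X_h^{p^j}$.

The functions $1+t$, $x_1$, $x_2$ are eigenvectors of $X_h$ with eigenvalues $1$,
$\frac12-\eps_1$, $\frac12-\eps_2$. Choose these eigenvalues independent over
$\mathbb F_p$. Then their Moore determinant is nonzero, so $\xi_1,\xi_2,\xi_3$ are
independent. $\bullet$

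\begin{thm}\label{cont}
For $r\ge2$, the algebra $K_{2r+1}$ has no right-symmetric structure.
\end{thm}

\pf By proposition~\ref{reeb}, each $T_{\lambda,\alpha}$ has rank at most $p^m-3$
as a map to $O/\K$, and at most $p^m-2$ as a map to $O$. By proposition~\ref{h1},
every cocycle $L\to O/\K$ has rank at most $p^m-3$.

We claim that every cocycle $c:L\to F_{\lambda,\alpha}$ has rank at most $p^m-2$.
For $\lambda=0$, $\alpha=0$, this follows from proposition~\ref{h1}. In all other
cases $c$ is a coboundary. For $\alpha=0$, $\lambda\ne0$, this is again
proposition~\ref{h1}. For $\alpha\ne0$, some central element $f^p-f^{[p]}$ of the
enveloping algebra acts invertibly, so the cohomology vanishes.

Thus $c(f)=f\cdot g$ for some $g$. If $g$ is invertible, then
$c=g\,T_{\lambda,\alpha+dg/g}$, which has rank at most $p^m-2$. By semicontinuity
the bound holds for all $g$. This proves the claim.

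By theorem~\ref{modules} and lemma~\ref{sub}, a nontrivial simple module of
dimension at most $\dim L$ lies in some $F_{\lambda,\alpha}$ and has dimension at
least $p^m-1$, or lies in $O/\K$ and has dimension at least $p^m-2$. So no cocycle
maps $L$ onto it. Now apply lemma~\ref{coc}. $\bullet$

\subsection{The classification}
\begin{thm}\label{main}
A restricted simple Lie algebra over an algebraically closed field of
characteristic $p>5$ has a right-symmetric structure if and only if it is
isomorphic to $W_m$ $(m\ge1)$, $S_m$ $(m\ge3)$, or $K_3$.
\end{thm}

\pf These algebras have such structures by lemma~\ref{coc}, section~\ref{witt} and
theorems~\ref{S} and~\ref{K3}. By the classification theorem, every other algebra
is covered by one of theorems~\ref{class}, \ref{ham} and~\ref{cont}. $\bullet$

\end{document}
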